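\documentclass{article}

\usepackage{amssymb,amsfonts,amsmath}

\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\Ac}{{\cal A}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\wh}{\widehat}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}

\title{A Convolution Majorant and a Short Proof of the Wiener Lemma
for Time-Frequency Shift Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Balan's theorem that the absolutely convergent
series of time-frequency shifts, with any admissible weight, form an inverse
closed algebra of operators on $L^2(\R^d)$. An inequality between local $l^2$
norms bounds the coefficients of the powers of such a series by ordinary
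convolutions of nonnegative sequences. The Neumann series then converges by
the root test. The proof uses no representation theory, Gelfand theory or
spectral radius formula, and it gives an explicit bound for the inverse.
\end{abstract}

\section{Introduction\label{sec1}}

The basic operators of Gabor analysis are the time-frequency shifts
\[
U_\lambda f(x)=e^{i\omega\cdot x}f(x-t),\qquad \lambda=(t,\omega)\in\R^{2d}.
\]
They are unitary on $L^2(\R^d)$, and they multiply by the rule
\begin{equation}\label{eq:rule}
U_{(t,\omega)}U_{(t',\omega')}=e^{-i\omega'\cdot t}\,U_{(t+t',\omega+\omega')}.
\end{equation}
Hence the series $\sum_\lambda c_\lambda U_\lambda$ with
$\sum_\lambda|c_\lambda|<\infty$ form an algebra $\Ac$. The points $\lambda$
that occur in such a series may be any countable subset of $\R^{2d}$, even a
dense one.

Wiener's classical lemma says that an invertible, absolutely convergent series
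of integer translations has an inverse of the same form. Gr\"ochenig and
Leinert \cite{GL04} proved this for time-frequency shifts along a lattice.
Balan \cite{Bal05} removed the lattice assumption: $\Ac$ and its weighted
subalgebras $\Ac_v$ are inverse closed. He was motivated by the equalization
of time-varying channels and by the Heil-Ramanathan-Topiwala conjecture, to
which a counterexample has since been given \cite{FPVV26}.

In this paper we give a simpler proof of Balan's theorem, for all the weights
he allows. The difficulty is to pass from $\norm{R}<1$ in operator norm to the
decay of the $l^1$ norms of the powers $R^n$. Taking absolute values of all
the coefficients of $R$ loses the cancellation that makes $\norm{R}$ small.
We take absolute values only outside a finite set $F$, and we replace the
coefficients in $F$ by one mass at the origin, equal to the operator norm of
that part of $R$. If $F$ is large, the resulting sequence $a\geq0$ has total
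mass less than one. We show that the coefficients of $R^n$ are bounded
pointwise by
\[
a^{*n}*1_{F+\cdots+F}\qquad(n\mbox{ summands}),
\]
where $*$ is ordinary, untwisted convolution. The weighted and unweighted
theorems both follow by summing this bound.

Section \ref{sec2} defines the algebras and Section \ref{sec3} states the
results. Section \ref{sec4} compares our argument with earlier ones.
The proofs are in Section \ref{sec5}, which uses none of the cited papers.

We write $|x|$ for the Euclidean norm, $\norm{T}$ for the norm in the algebra
$B(L^2)$ of bounded operators on $L^2(\R^d)$, and $1_E$ for the indicator
function of $E$. Sequence spaces refer to counting measure on $\R^{2d}$, so
$\norm{c}_{l^2(E)}^2=\sum_{\mu\in E}|c_\mu|^2$. Sums and differences of sets
are algebraic: $E-F=\{\mu-\lambda:\mu\in E,\ \lambda\in F\}$. We put
$F_n=F+\cdots+F$ and $a^{*n}=a*\cdots*a$, each with $n$ terms, where
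$F_0=\{0\}$ and $a^{*0}=1_{\{0\}}$.

\section{Weights and Banach algebras of time-frequency shifts\label{sec2}}

\subsection{Weights}

A {\em weight} is a function $v:\R^{2d}\to[1,\infty)$ such that
\[
v(0)=1,\qquad v(-\lambda)=v(\lambda),\qquad
v(\lambda+\mu)\leq v(\lambda)v(\mu).
\]
It is {\em admissible} if it satisfies the Gelfand-Raikov-Shilov condition
\begin{equation}\label{eq:GRS}
\lim_{k\to\infty}v(k\lambda)^{1/k}=1\qquad\mbox{for every }\lambda\in\R^{2d}.
\end{equation}
Examples are $(1+|\lambda|)^m$ with $m\geq0$, and $e^{\alpha|\lambda|^\beta}$
with $\alpha\geq0$ and $0<\beta<1$. In \cite{Bal05} weights are also radially
non-decreasing, and (\ref{eq:GRS}) is imposed on the maximum of $v$ over
spheres. Every weight admissible there is therefore admissible here.

\subsection{Weighted Algebras}

Let $l^1_v$ be the Banach space of sequences with
$\norm{c}_{l^1_v}=\sum_\lambda v(\lambda)|c_\lambda|<\infty$. Since $v$ is
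submultiplicative,
\begin{equation}\label{eq:young}
\norm{a*b}_{l^1_v}\leq\norm{a}_{l^1_v}\norm{b}_{l^1_v}.
\end{equation}
Define
\[
\Ac_v=\Big\{T=\sum_\lambda c_\lambda U_\lambda~:~c\in l^1_v\Big\},\qquad
\norm{T}_{\Ac_v}=\norm{c}_{l^1_v}.
\]
The operator $T$ determines $c$, as Lemma \ref{l1} will show, and we write
$\wh T=c$. By (\ref{eq:rule}), (\ref{eq:young}) and the symmetry of $v$,
the space $\Ac_v$ is a unital Banach $*$-algebra contained in $\Ac$, with
$\norm{T}\leq\norm{T}_{\Ac_v}=\norm{T^*}_{\Ac_v}$. For $E\subset\R^{2d}$ we
denote by $T_E=\sum_{\lambda\in E}c_\lambda U_\lambda$ the part of $T$ carried
by $E$.

\section{Main Results\label{sec3}}

The first two statements are Balan's. They cover Theorems 3.1 and 3.2 and
Corollary 3.3 of \cite{Bal05}.

\begin{Theorem}[Spectral Invariance]\label{t1}
Let $v$ be admissible. Every $T\in\Ac_v$ has the same spectrum, and hence the
same spectral radius, in $\Ac_v$ as in $B(L^2)$.
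\end{Theorem}

\begin{Theorem}[Wiener Lemma]\label{t2}
Let $v$ be admissible. If $T\in\Ac_v$ is invertible in $B(L^2)$, then
$T^{-1}\in\Ac_v$.
\end{Theorem}

The proof also gives the following bound. It does not require $T$ to have
finite support or $v$ to be admissible.

\begin{Theorem}[Norm of the Inverse]\label{t3}
Let $v$ be a weight, and let $T\in\Ac_v$ be invertible in $B(L^2)$. For a
finite set $F\subset\R^{2d}$ containing $0$, put
\begin{equation}\label{eq:Rq}
R=I-\norm{T}^{-2}\,T^*T,\qquad q=\norm{R_F}+\norm{R-R_F}_{\Ac_v}.
\end{equation}
Then $T^{-1}\in\Ac_v$ and
\begin{equation}\label{eq:inv}
\norm{T^{-1}}_{\Ac_v}\leq\frac{\norm{T}_{\Ac_v}}{\norm{T}^2}
\prod_{\lambda\in F}\,\sum_{k\geq0}v(k\lambda)q^k ,
\end{equation}
provided that the right-hand side is finite.
\end{Theorem}

One consequence is exponential decay, which is Theorem 3.11 of \cite{Bal05}
when $T$ has finite support.

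\begin{Corollary}\label{c1}
Let $v_\delta(\lambda)=e^{\delta|\lambda|}$. If $T\in\Ac_{v_\eta}$ for some
$\eta>0$ and $T$ is invertible in $B(L^2)$, then $T^{-1}\in\Ac_{v_\delta}$ for
some $\delta>0$.
\end{Corollary}

\section{Connection to Prior Literature\label{sec4}}

\subsection{Proofs Based on General Theory}

Gr\"ochenig and Leinert \cite{GL04} pass to a Heisenberg group and apply the
theorems of Ludwig \cite{Lud79} and Hulanicki \cite{Hul72} on its group
algebra. Balan observed that this also works without a lattice. Later
treatments use the representation theory of the discrete Heisenberg group
\cite{GSV16}, or an embedding into an operator-valued group algebra that is
already known to be symmetric \cite{JM21}. A second line of work treats an
operator as an operator-valued Fourier series. It begins with Bochner and
Phillips \cite{BP42}, and includes Baskakov's theorem on matrices \cite{Bas90}
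and the almost periodic Wiener lemma of Balan and Krishtal \cite{BK10}, which
applies to time-frequency shifts.

These methods reach well beyond $\Ac_v$. But a deduction of Theorem \ref{t2}
from them is short only after a general symmetry or inversion theorem has been
proved. No such theorem enters our argument, not even the classical Wiener
lemma.

\subsection{Direct Proofs}

The closest argument to ours is the direct proof in \cite{Bal05}, which adapts
an idea of Hulanicki \cite{Hul66}. We keep from it the Neumann series for
$T^*T$, the splitting into a finite part and a small tail, the comparison of
$l^2$ and operator norms, and the counting of $F_n$ by multi-indices. The
splitting also underlies Newman's proof of the classical lemma \cite{New75},
and our estimate (\ref{eq:power}) is of the same kind as the one Balan
reaches. The simplification is in how that estimate is obtained.

\begin{enumerate}
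\item In \cite{Bal05} finite sums are treated first. For a general operator,
the $n$-th power of ``finite part plus tail'' is then expanded into
noncommuting products. Each product is written as an iterated twisted
convolution and rearranged by a change of variables that tracks the phases.
We replace both steps by inequality (\ref{eq:step}), which concerns a single
multiplication and can be iterated as it stands.

\item To compare $l^2$ and operator norms, \cite{Bal05} constructs for each
finite set a window whose shifts along that set are orthonormal. (A second
derivation there uses a trace formula based on Gabor frame duality.) We use
one family of chirped Gaussians, independent of the set, and one integral.

\item The Neumann series is summed directly, so Gelfand's formula and the
successive limits that compare the two spectral radii are not needed. Their
equality becomes a corollary.
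\end{enumerate}

The use of local norms in a Wiener lemma is due to Sj\"ostrand \cite{Sjo95},
who works with slowly varying cutoffs and estimates their commutators with the
operator. We use sharp cutoffs and enlarge them by $F$ at each step, so no
commutator appears. This enlargement is the familiar spreading of the powers
of a band matrix, as in \cite{DMS84}. We have not found the resulting
pointwise bound, Lemma \ref{l2}, in the literature.

\section{Proof of Results\label{sec5}}

We first compare $l^2$ and operator norms, and then localize this comparison
to obtain the majorant. Theorems \ref{t2} and \ref{t3} follow by summation,
and they imply the other two statements.

\subsection{The Convolution Majorant}

\begin{Lemma}\label{l1}
An operator in $\Ac$ determines its coefficients, and
\[
\norm{\wh{TX}}_{l^2}\leq\norm{T}\,\norm{\wh X}_{l^2}
\qquad\mbox{for all }T,X\in\Ac .
\]
\end{Lemma}

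\noindent{\bf Proof.}
For $s>0$ consider the unit vector
$g_s(x)=(\pi s)^{-d/4}e^{(is-1/s)|x|^2/2}$. For $\lambda=(t,\omega)$, the
substitution $x=y+t/2$ gives
\[
|\ip{U_\lambda g_s}{g_s}|
=\frac{e^{-|t|^2/(4s)}}{(\pi s)^{d/2}}
\left|\int_{\R^d} e^{-|y|^2/s}e^{i(\omega-st)\cdot y}\,dy\right|
=e^{-|t|^2/(4s)}\,e^{-s|\omega-st|^2/4}.
\]
If $\lambda\neq0$, this tends to $0$ as $s\to\infty$. So by (\ref{eq:rule}),
$\ip{U_\lambda g_s}{U_\mu g_s}\to0$ whenever $\lambda\neq\mu$. For
$X=\sum_\lambda c_\lambda U_\lambda$ with $c\in l^1$, dominated convergence
now yields
\[
\norm{Xg_s}_{L^2}^2=\sum_{\lambda,\mu}c_\lambda\overline{c_\mu}\,
\ip{U_\lambda g_s}{U_\mu g_s}\longrightarrow\norm{c}_{l^2}^2 .
\]
In particular $X=0$ forces $c=0$. The inequality follows by letting
$s\to\infty$ in $\norm{TXg_s}_{L^2}\leq\norm{T}\,\norm{Xg_s}_{L^2}$. Q.E.D.

\begin{Lemma}\label{l2}
Let $R\in\Ac$, and let $F\subset\R^{2d}$ be a finite set containing $0$. Put
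\[
a=\norm{R_F}\,1_{\{0\}}+|\wh R|\,1_{\R^{2d}\setminus F}.
\]
Then $|\wh{R^n}|\leq a^{*n}*1_{F_n}$ pointwise, for every $n\geq0$.
\end{Lemma}

\noindent{\bf Proof.}
Let $X\in\Ac$ and $E\subset\R^{2d}$. By (\ref{eq:rule}), the products $R_FX$
and $R_FX_{E-F}$ have the same coefficients on $E$. Applying Lemma \ref{l1} to
the second product, we get
\[
\norm{\wh{R_FX}}_{l^2(E)}\leq\norm{R_F}\,\norm{\wh X}_{l^2(E-F)}.
\]
By (\ref{eq:rule}) again, and because $0\in F$,
\[
\norm{\wh{U_\lambda X}}_{l^2(E)}=\norm{\wh X}_{l^2(E-\lambda)}
\leq\norm{\wh X}_{l^2(E-F-\lambda)}.
\]
Since $RX=R_FX+\sum_{\lambda\notin F}\wh R(\lambda)U_\lambda X$, with
convergence in $\Ac$, the triangle inequality gives
\begin{equation}\label{eq:step}
\norm{\wh{RX}}_{l^2(E)}\leq\sum_\lambda a(\lambda)\,
\norm{\wh X}_{l^2(E-F-\lambda)}.
\end{equation}
Start from $E=\{\mu\}$ and apply (\ref{eq:step}) with
$X=R^{n-1},\ldots,R,I$ in turn. As $\wh I=1_{\{0\}}$, the result is
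\[
|\wh{R^n}(\mu)|\leq\sum_\lambda a^{*n}(\lambda)\,
\norm{\wh I}_{l^2(\mu-F_n-\lambda)}
=\sum_\lambda a^{*n}(\lambda)\,1_{F_n}(\mu-\lambda).
\qquad\mbox{Q.E.D.}
\]

\subsection{Proof of Theorems \ref{t2} and \ref{t3}}

Let $v$ be a weight, let $T\in\Ac_v$ be invertible in $B(L^2)$, and let $F$,
$R$ and $q$ be as in (\ref{eq:Rq}). Then $R\in\Ac_v$. Since
$\norm{T^{-1}}^{-2}I\leq T^*T\leq\norm{T}^2I$, we have $\norm{R}<1$, and so
\begin{equation}\label{eq:neumann}
T^{-1}=(T^*T)^{-1}T^*=\norm{T}^{-2}\sum_{n\geq0}R^nT^*
\end{equation}
in operator norm. The sequence $a$ of Lemma \ref{l2} has
$\norm{a}_{l^1_v}=q$. Hence that lemma and (\ref{eq:young}) give
\begin{equation}\label{eq:power}
\norm{R^n}_{\Ac_v}\leq q^n\sum_{\mu\in F_n}v(\mu).
\end{equation}
Each $\mu\in F_n$ can be written as $\sum_{\lambda\in F}k_\lambda\lambda$ with
integers $k_\lambda\geq0$ whose sum is $n$, and then
$q^nv(\mu)\leq\prod_{\lambda\in F}v(k_\lambda\lambda)q^{k_\lambda}$.
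The family $(k_\lambda)$ determines both $n$ and $\mu$, so
\begin{equation}\label{eq:sum}
\sum_{n\geq0}\norm{R^n}_{\Ac_v}\leq
\prod_{\lambda\in F}\,\sum_{k\geq0}v(k\lambda)q^k .
\end{equation}
If this product is finite, then (\ref{eq:neumann}) converges absolutely in
$\Ac_v$, so $T^{-1}\in\Ac_v$ and (\ref{eq:inv}) holds. This is Theorem
\ref{t3}.

Now let $v$ be admissible. Since $q\leq\norm{R}+2\norm{R-R_F}_{\Ac_v}$ and
$\norm{R}<1$, we can choose $F$ so large that $q<1$. By (\ref{eq:GRS}) and the
root test, each of the finitely many series on the right of (\ref{eq:sum})
converges. This proves Theorem \ref{t2}. Q.E.D.

\subsection{Proof of Theorem \ref{t1} and Corollary \ref{c1}}

By Theorem \ref{t2}, for each $z\in\C$ the operator $zI-T$ is invertible in
$\Ac_v$ if and only if it is invertible in $B(L^2)$. This is Theorem \ref{t1}.

For the corollary, let $q(\delta)$ be the number $q$ in (\ref{eq:Rq}) for the
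weight $v_\delta$, where $0\leq\delta\leq\eta$. Choose $F$ with $q(0)<1$, as
above. By dominated convergence $q(\delta)\to q(0)$ as $\delta\to0$. Hence for
small $\delta>0$ we have $e^{\delta|\lambda|}q(\delta)<1$ for all
$\lambda\in F$. The series in (\ref{eq:inv}) are then convergent geometric
series, and Theorem \ref{t3} gives $T^{-1}\in\Ac_{v_\delta}$. Q.E.D.

\end{document}
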